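\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cW}{\mathcal W}
\begin{document}

\title{Almost continuous Kakutani equivalence for measure-preserving homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be an ergodic measure-preserving homeomorphism of a non-atomic Polish probability space. We prove that $T$ is almost continuously Kakutani equivalent to the binary odometer if and only if it has an induced map whose long names can all be aligned simultaneously with a small proportion of gaps. Any two such homeomorphisms are evenly equivalent. The condition holds for uniquely ergodic distal systems, for strictly ergodic interval exchanges and Cantor systems of finite topological rank, and for horocycle maps on compact quotients. It does not follow from strict ergodicity and the zero entropy loosely Bernoulli property: the odometer itself has uncountably many pairwise inequivalent strictly ergodic models.
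\end{abstract}

\maketitle

\section{Introduction}

Two ergodic transformations are \emph{Kakutani equivalent} if they have isomorphic induced maps \cite{Kak}. The basic result on this relation is the equivalence theorem, which comes from the work of J.~Feldman \cite{Fe}, A.~Katok \cite{Ka} and D.~Ornstein, D.~Rudolph and B.~Weiss \cite{ORW}. Its zero entropy case says that a transformation is equivalent to an odometer exactly when most pairs of its long names have a common subsequence of almost full length. Such transformations are called \emph{standard}, or zero entropy loosely Bernoulli.

For homeomorphisms of Polish probability spaces one may ask that all the maps involved be continuous on invariant $G_\delta$-sets of full measure. This is the \emph{almost continuous} (also nearly continuous, or finitary) category of \cite{KS}, \cite{DK}. Following the work of T.~Hamachi and M.~Keane on odometers \cite{HK}, A.~del Junco and A.~\c{S}ahin proved Dye's theorem in this category \cite{dJS}. A.~Danilenko and A.~del Junco then proved a version of Krieger's theorem for the types $III_\lambda$, $0<\lambda\le1$ \cite{DdJ}.

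Almost continuous Kakutani equivalence was introduced by del Junco, Rudolph and Weiss \cite{JRW}. They used an invariant called near unique ergodicity to show that it is strictly finer than the measurable relation. The class of the binary odometer has since been explored one family at a time. It contains all odometers \cite{RR}, irrational rotations \cite{DR}, minimal isometries \cite{Sp}, strongly rank one maps \cite{RS} and the Morse system \cite{DS}. A.~Dykstra and A.~\c{S}ahin \cite{DS} proposed to extend this list to all systems of finite rank. They also asked for a general method, which might perhaps cover all zero entropy loosely Bernoulli systems. In this paper we determine the class.

A \emph{pattern} is a word in which some places carry a star. A word \emph{fits} the pattern if it is obtained by replacing each star by a letter or by nothing. We call a system \emph{alignable} if, for every finite partition into virtually clopen sets, all names of length $n$ fit a single pattern with $o(n)$ stars. Thus the comparison of names in pairs, which defines standardness, is replaced by a comparison of all of them at once. Precise definitions are given in Section~1. In Section~2 we prove the equivalence theorem.

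\begin{theorem}\label{A}
\begin{enumerate}
\item[(i)] If $(X,\mu,T)$ and $(Y,\nu,S)$ are alignable and $0<\alpha<1$, then there is a virtually clopen $A\subset X$ with $\mu(A)=\alpha$ such that $T_A$ is almost continuously conjugate to $S$.
\item[(ii)] A system is almost continuously Kakutani equivalent to the binary odometer if and only if it induces an alignable system on some virtually clopen set. Any two such systems are evenly equivalent.
\item[(iii)] A uniquely ergodic or minimal system on a compact metric space is equivalent to the binary odometer if and only if it is itself alignable.
\end{enumerate}
\end{theorem}

In Section~3 we verify the criterion for several classical families.

\begin{theorem}\label{B}
The following aperiodic systems are alignable, and hence all evenly equivalent to one another:
\begin{enumerate}
\item[(i)] strictly ergodic Cantor systems of finite topological rank and strictly ergodic interval exchanges;
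\item[(ii)] uniquely ergodic distal homeomorphisms of compact metric spaces, in particular ergodic nilsystems;
\item[(iii)] time-one maps of horocycle flows on compact quotients of $SL_2(\mathbb R)$.
\end{enumerate}
A minimal Cantor system of finite topological rank, with any ergodic measure, is equivalent to the odometer only if it is uniquely ergodic.
\end{theorem}

This settles the finite rank problem of \cite{DS} for the topological notion of rank. By \cite{DDMP}, part (i) includes all strictly ergodic subshifts of linear complexity, and so all primitive substitutions. Part (iii) is an almost continuous version of Ratner's theorem \cite{Ra}.

One might now expect every strictly ergodic standard system to be alignable. We show in Section~4 that this is false.

\begin{theorem}\label{C}
There are uncountably many strictly ergodic Cantor systems, each measurably isomorphic to the binary odometer, none of which is almost continuously Kakutani equivalent to the odometer or to any of the others.
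\end{theorem}

As in the template method of \cite{RR}, \cite{DR}, \cite{DS}, the proof of Theorem~\ref{A} goes back and forth and retains at each stage many partial matchings which agree on a large set. Instead of describing these matchings, we record a single clopen constraint on them, together with the fact that any two long marked orbit segments of nearly the right lengths can be matched subject to it. This makes the argument independent of the particular systems. We do not know whether the examples in Theorem~\ref{C} can be replaced by diffeomorphisms.

\section{Homeomorphisms of Polish probability spaces and alignment of names}

A \emph{system} is a triple $(X,\mu,T)$, where $X$ is a Polish space, $\mu$ is a non-atomic Borel probability measure and $T$ is an ergodic $\mu$-preserving homeomorphism. We use the terminology of \cite{DdJ}. A set is \emph{virtually clopen} if both it and its complement agree mod $0$ with open sets. Such sets form an algebra which contains every set with null boundary. A map is \emph{virtually continuous} if its restriction to some set of full measure is continuous.

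An \emph{almost continuous factor map} is a virtually continuous, measure-preserving, equivariant map. It is an \emph{almost continuous conjugacy}, and we write $T\cong S$, if it is a homeomorphism between sets of full measure. By Lavrentiev's theorem these sets can then be taken to be invariant $G_\delta$-sets.

Let $A$ be virtually clopen with $\mu(A)>0$. On a suitable invariant $G_\delta$-set of full measure, $A$ is clopen and each orbit visits it infinitely often in both directions. Hence the induced map $T_A$, with the normalized measure $\mu_A$, is again a system.

\begin{definition}
Systems $(X,\mu,T)$ and $(Y,\nu,S)$ are \emph{almost continuously Kakutani equivalent} if $T_A\cong S_B$ for some virtually clopen sets $A,B$ of positive measure. They are \emph{evenly} equivalent if one can take $\mu(A)=\nu(B)$.
\end{definition}

It is shown in \cite{RS} that even equivalence in this sense agrees with the definition in \cite{JRW}, where the conjugacy is the restriction of an almost continuous orbit equivalence.

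Unless stated otherwise, a \emph{partition} is a finite partition into virtually clopen sets. A refining sequence of partitions is \emph{generating} if every open set is, mod $0$, a union of their atoms. There is always a generating sequence whose atoms have null boundaries. Given a partition $P$, let $L_n(P)$ be the set of words which occur with positive probability as the name $P(x)P(Tx)\cdots P(T^{n-1}x)$. Put $L(P)=\bigcup_{n\ge0}L_n(P)$.

A \emph{pattern} is a word $W$ over $P\cup\{*\}$. We write $|W|$ for its length and $|W|_*$ for its number of stars. A word over $P$ \emph{fits} $W$ if it is obtained from $W$ by replacing each star by one letter or by the empty word. For a set $U$ of words of equal length, let $s(U)$ be the least number of stars in a pattern which all of them fit. We call such a pattern \emph{optimal}. The sequence $s(L_n(P))$ is subadditive, so we may put
\[
s(T,P)=\lim_{n\to\infty}\frac{s(L_n(P))}{n}=\inf_{n\ge1}\frac{s(L_n(P))}{n}.
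\]

\begin{definition}
A system is \emph{alignable} if $s(T,P)=0$ for every partition $P$. It is \emph{uniform} if the ergodic averages of $1_E$ converge in $L^\infty(\mu)$ for every virtually clopen $E$.
\end{definition}

Both properties clearly pass to almost continuous factors. Suppose that the forward $P$-name of almost every point begins with a word which fits a non-empty pattern $V$. Then all words in $L_{|V|}(P)$ fit $V*^{|V|_*}$, and therefore
\begin{equation}\tag{1-1}\label{prefix}
s(T,P)\le 2|V|_*/|V|.
\end{equation}

Parts (i) and (ii) of the next lemma go back to \cite{DK}.

\begin{lemma}\label{uniform}
\begin{enumerate}
\item[(i)] A uniquely ergodic system on a compact metric space is uniform.
\item[(ii)] A uniform system is almost continuously conjugate to a strictly ergodic Cantor system. The latter can be chosen so that a given virtually continuous function with values in the circle becomes continuous.
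\item[(iii)] If $T$ is uniform and $A$ is virtually clopen with $\mu(A)>0$, then the return time to $A$ is essentially bounded and $T_A$ is uniform.
\item[(iv)] An alignable system is uniform.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $U$ is open and $\epsilon>0$, all sufficiently long averages of $1_U$ exceed $\mu(U)-\epsilon$ everywhere. Apply this to open representatives of $E$ and of $X\setminus E$.

(ii) Take a countable invariant algebra of virtually clopen sets, mod $0$, which contains a base of the topology. After a null set is removed, $X$ embeds homeomorphically in the Stone space of this algebra. The image measure is non-atomic and has full support. Averages of clopen indicators are continuous and converge in $L^\infty$, hence uniformly. So the Stone space is a strictly ergodic Cantor system. The given function is an $L^\infty$-limit of step functions with virtually clopen level sets, and we include those sets in the algebra.

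(iii) Boundedness follows from the convergence of the averages of $1_A$. An average of length $m$ for $T_A$ is a ratio of two averages of length at least $m$ for $T$.

(iv) The numbers of occurrences of a letter in two words of $L_n(P)$ differ by at most $s(L_n(P))$.
\end{proof}

\begin{lemma}\label{subst}
Let $A$ be a virtually clopen set with essentially bounded return time. Let $Q$ be a partition of $A$ with $s(T_A,Q)=0$, and let $P$ be a partition of $X$. Suppose that for each $q\in Q$ there is a pattern $W_q$ such that the $P$-name of almost every $x\in q$, up to its first return to $A$, fits $W_q$. Then
\[
s(T,P)\le 2\sum_{q\in Q}\mu(q)|W_q|_*.
\]
\end{lemma}

\begin{proof}
Let $R$ bound the return time and let $V$ be optimal for $L_m(Q)$. Form $W$ from $V$ by replacing each letter $q$ by $W_q$ and each star by $*^R$. For almost every $x\in A$, the $P$-name up to the $m$-th return fits $W$. So $|W|\ge m/\mu(A)$ by Kac's formula.

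A letter $q$ occurs in $V$ no more often than in any word of $L_m(Q)$, hence at most $m\mu(q)/\mu(A)$ times. Thus
\[
|W|_*\le \frac{m}{\mu(A)}\sum_q\mu(q)|W_q|_*+o(m).
\]
Apply \eqref{prefix} to $*^RW$ and let $m\to\infty$.
\end{proof}

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] If $s(T,P_k)=0$ along a generating sequence $(P_k)$, then $T$ is alignable.
\item[(ii)] Let $A$ be virtually clopen with $\mu(A)>0$. Then $T$ is alignable if and only if $T_A$ is alignable and the return time to $A$ is essentially bounded.
\item[(iii)] Odometers are alignable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given $P$, use Lemma~\ref{subst} with $A=X$ and $Q=P_k$. Let $W_q$ be the atom of $P$ containing $q$ mod $0$ if there is one, and a star otherwise. The total measure of the atoms which receive a star tends to $0$.

(ii) For the `if' part, let $Q$ partition $A$ according to the $P$-name up to the first return, and use Lemma~\ref{subst}. Conversely, let $T$ be alignable. The return time is bounded by Lemma~\ref{uniform}. Given a partition $Q$ of $A$, take an optimal pattern for $L_n(Q\cup\{X\setminus A\})$ and erase the letter $X\setminus A$. The resulting pattern $V$ has $|V|\ge n\mu(A)$ and $|V|_*=o(n)$. Apply \eqref{prefix} to $T_A$.

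(iii) If the atoms of $P$ are permuted cyclically, with period word $w$, apply \eqref{prefix} to $*^{|w|}w^m$ for large $m$. Then use (i).
\end{proof}

We will also use the fact that, for every $n$, a minimal Cantor system has a non-empty clopen set whose return times lie in $\{n,n+1\}$. To obtain it, take a clopen set with return times at least $n^2$ and cut the columns over it into pieces of these two heights.

\section{The equivalence theorem}

This section contains the proof of Theorem~\ref{A}. Until Theorem~\ref{main}, the systems $(X,\mu,T)$ and $(Y,\nu,S)$ are strictly ergodic Cantor systems and $\alpha>0$ is fixed.

We write $x[a,b)$ for the segment $(T^ix)_{a\le i<b}$. It is an \emph{$E$-segment} if $T^ax$ and $T^bx$ both belong to $E$. The same notation is used in $Y$. Let $X_\infty$ and $Y_\infty$ be obtained by adding an isolated point $\infty$.

\begin{definition}
A \emph{rule} is a clopen set $C\subset X_\infty\times Y_\infty$. A \emph{$C$-matching} of a segment in $X$ with a segment in $Y$ is an order-preserving bijection between subsets of them such that
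\begin{enumerate}
\item[(a)] $(x,y)\in C$ whenever $x$ is matched with $y$;
\item[(b)] $(x,\infty)\in C$ for each unmatched $x$, and $(\infty,y)\in C$ for each unmatched $y$.
\end{enumerate}
The rule is \emph{flexible} if there are non-empty clopen sets $E\subset X$, $F\subset Y$ and numbers $L,\delta>0$ with the following property: every $E$-segment of length $n$ has a $C$-matching with every $F$-segment of length $m$, provided that $n,m\ge L$ and $|\log(m/(\alpha n))|\le\delta$.
\end{definition}

The sets $E$ and $F$ can always be replaced by smaller ones. The definition is unchanged if we interchange $X$ and $Y$ and replace $\alpha$ by $1/\alpha$.

Alignability is used only in the next lemma. It divides all long segments, according to one scheme, into pieces whose lengths are almost known and most of whose names are known exactly.

\begin{lemma}\label{slots}
Let $S$ be alignable, let $F\subset Y$ be a non-empty clopen set whose return times lie between the positive integers $h$ and $H$, let $Q$ be a clopen partition of $Y$, and let $0<\kappa<1$. There are integers $m_1,\dots,m_k\ge h$ with arbitrarily large sum $M$, a set $J\subset\{1,\dots,k\}$, and $Q$-words $v_j$ of length $m_j$ for $j\in J$, such that:
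\begin{enumerate}
\item[(i)] $\sum_{j\notin J}m_j\le\kappa M$;
\item[(ii)] the forward orbit of every $y\in F$ begins with $k$ consecutive $F$-segments, the $j$-th of which has length within $\kappa m_j$ of $m_j$, and has name $v_j$ if $j\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widehat Q$ partition $F$ according to the $Q$-name up to the first return. Let $V$ be optimal for $L_N(\widehat Q)$. Then $|V|\ge N$, and $|V|_*=o(N)$ by Lemma~\ref{basic}(ii). Since $\nu$ has full support, the $\widehat Q$-name of length $N$ of \emph{every} $y\in F$ fits $V$.

Fix an integer $K\ge H/\kappa$ and cut $V$ into pieces from left to right. A piece which begins with a letter consists of that letter alone. A piece which begins with a star is continued until its length first equals $K$ times its number of stars. If the last piece is unfinished, its length is less than $K$ times its number of stars, and we discard it. The pieces containing stars, including the discarded one, have total length at most $K|V|_*$.

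Give each letter the weight of its return time, and give each star the weight $h$. Let $m_j$ be the weight of the $j$-th piece. Let $J$ index the one-letter pieces, and let $v_j$ be the corresponding $Q$-names. Then $M\ge N-o(N)$ and $\sum_{j\notin J}m_j\le HK|V|_*=o(N)$. This gives (i) for large $N$.

The cutting of $V$ cuts the orbit of each $y\in F$ into $F$-segments. If the $j$-th piece has $t>0$ stars, then $m_j\ge Kt$, and the length of the $j$-th segment differs from $m_j$ by at most $tH\le\kappa m_j$.
\end{proof}

We now show that one can prescribe the approximate image of most points of $X$ without losing flexibility.

\begin{lemma}\label{step}
Let $S$ be alignable, $C$ a flexible rule, $Q$ a clopen partition of $Y$ and $0<\epsilon<1$. There are a clopen set $D\subset X$ with $\mu(D)>1-2\epsilon$ and a locally constant map $f:D\to Q\cup\{\{\infty\}\}$ such that the rule
\[
C'=\{(x,y)\in C: x\notin D\text{ or }y\in f(x)\}
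\]
is flexible.
\end{lemma}

\begin{proof}
We may refine $Q$, since a rule containing a flexible rule is flexible. So we assume that membership of $(x,y)$ in $C$ depends on $y\in Y$ only through its atom in $Q$. Whether a bijection is a $C$-matching then depends on the segment in $Y$ only through its $Q$-name.

Let $E,F,L,\delta$ witness the flexibility of $C$. Choose $R$ so that every segment of length $R$ in $X$ meets $E$. Fix $\kappa>0$ so small that $\eta=5\kappa/\epsilon$ satisfies $\eta<1/2$ and $\log\frac{1+\eta}{1-\eta}\le\delta$. Shrink $F$ so that its return times lie in $[h,H]$, where
\[
h\ge\max\{\alpha(R+1)/\kappa,\ 2(1+\alpha)L\}.
\]
We then have the following.
\begin{enumerate}
\item[$(\diamondsuit)$] An $E$-segment of length $n$ and an $F$-segment of length $m$ have a $C$-matching whenever $\alpha n$ and $m$ are both within $\eta t$ of some number $t\ge h$.
\end{enumerate}

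Apply Lemma~\ref{slots} with $M\ge H/\kappa$. In particular $\epsilon M\ge h$. Take a clopen subset of $X$ whose return times are $\lceil(1+\epsilon)M/\alpha\rceil$ or one more, and move each of its points forward to its first visit to $E$. We obtain a clopen set $E'\subset E$ whose return time $n(x)$ satisfies
\begin{equation}\tag{2-1}\label{height}
|\alpha n(x)-(1+\epsilon)M|\le\alpha(R+1)\le\kappa M.
\end{equation}
For $x\in E'$ and $0\le j\le k$, let $r_j=r_j(x)$ be the least integer $r\ge(m_1+\dots+m_j)/\alpha$ with $T^rx\in E$. Then $r_0=0$ and
\begin{equation}\tag{2-2}\label{cuts}
|\alpha(r_j-r_{j-1})-m_j|\le\kappa m_j,\qquad
|\alpha(n(x)-r_k)-\epsilon M|\le2\kappa M.
\end{equation}

Let $j\in J$. The word $v_j$ is the name of an $F$-segment of length $m_j$. By $(\diamondsuit)$ that segment has a $C$-matching with $x[r_{j-1},r_j)$. Since $C$ is clopen, we can choose this matching to be a locally constant function of $x\in E'$. Let $D$ be the union of the segments $x[r_{j-1},r_j)$ over $x\in E'$ and $j\in J$. For a point of $D$, let $f$ be the letter of $v_j$ matched with it, or $\{\infty\}$ if it is unmatched. The proportion of every column over $E'$ which lies in $D$ is at least
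\[
\frac{(1-\kappa)^2}{1+\epsilon+\kappa}>1-2\epsilon.
\]

It remains to prove that $C'$ is flexible. We first claim that a single column $x[0,n(x))$, $x\in E'$, has a $C'$-matching with every $F$-segment whose length is within $4\kappa M$ of $(1+\epsilon)M$. By Lemma~\ref{slots}(ii), such a segment consists of the $k$ pieces described there, followed by an $F$-segment whose length is within $5\kappa M$ of $\epsilon M$.

For $j\in J$, match the $j$-th piece with $x[r_{j-1},r_j)$ in the chosen way. For $j\notin J$, match them using \eqref{cuts} and $(\diamondsuit)$ with $t=m_j$. Match the final piece with $x[r_k,n(x))$ using \eqref{cuts} and $(\diamondsuit)$ with $t=\epsilon M$. The segments of $X$ in the last two cases do not meet $D$, so the result is a $C'$-matching. This proves the claim.

Now take an $E'$-segment $x[0,n)$ and an $F$-segment $y[0,m)$ such that $\rho=m/(\alpha n)$ satisfies $|\rho-1|\le\kappa/2$. Let $0=n_0<\dots<n_l=n$ be the times at which $x$ visits $E'$. Let $t_i$ be the least integer $t\ge\rho\alpha n_i$ with $S^ty\in F$. Then $t_0=0$ and $t_l=m$. By \eqref{height},
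\[
|t_i-t_{i-1}-(1+\epsilon)M|\le H+\tfrac{\kappa}{2}\cdot3M+\kappa M\le4\kappa M.
\]
The claim gives a $C'$-matching of $x[n_{i-1},n_i)$ with $y[t_{i-1},t_i)$ for each $i$, and we concatenate them. Thus $C'$ is flexible, with the sets $E'$ and $F$.
\end{proof}

The following theorem contains Theorem~\ref{A}(i). Its first assertion is a counterpart of Katok's theorem that the standard class is the least Kakutani class \cite{Ka}.

\begin{theorem}\label{main}
Let $(X,\mu,T)$ be uniform, let $(Y,\nu,S)$ be alignable and let $0<\alpha<1$. There is a virtually clopen $A\subset X$ with $\mu(A)=\alpha$ such that $S$ is an almost continuous factor of $T_A$. If $T$ is alignable too, then $A$ can be chosen so that $T_A\cong S$.
\end{theorem}

\begin{proof}
By Lemma~\ref{uniform} we may assume that both systems are strictly ergodic Cantor systems. The rule $C_0=X\times Y_\infty$ only requires that every point of the segment in $Y$ be matched. It is flexible because $\alpha<1$.

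Repeated use of Lemma~\ref{step} gives flexible rules $C_0\supset C_1\supset\cdots$, clopen sets $D_k$ with $\mu(D_k)\to1$, and locally constant maps $f_k$ on $D_k$ such that
\[
x\in D_k,\ (x,y)\in C_k\quad\Longrightarrow\quad y\in f_k(x).
\]
Here each $f_k(x)$ is either $\{\infty\}$ or a subset of $Y$ of diameter less than $1/k$. Put $C=\bigcap_kC_k$.

Call a sequence $(z_i)\in Y_\infty^{\mathbb Z}$ \emph{coherent} if $z_j=Sz_i$ whenever $i<j$, both $z_i$ and $z_j$ lie in $Y$, and all terms between them equal $\infty$. The coherent sequences form a compact set. Fix $x\in X$ and $k$, and let $E,F$ witness the flexibility of $C_k$. The segment $x[-k,k+1)$ lies in arbitrarily long $E$-segments. Since the return time to $F$ is bounded, the long ones have $C_k$-matchings with suitable $F$-segments. Hence there is a coherent sequence with $(T^ix,z_i)\in C_k$ for $|i|\le k$. By compactness, there is a coherent sequence with
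\begin{equation}\tag{2-3}\label{coh}
(T^ix,z_i)\in C\quad\text{for all }i\in\mathbb Z.
\end{equation}

In particular, the fibre of $C$ over each $x\in X$ is non-empty. On the set $\limsup D_k$, which has full measure, the fibre is a single point $\phi(x)$. The map $\phi$ is continuous on this set because $C$ is compact. Therefore $A=\phi^{-1}(Y)$ is virtually clopen.

To compute its measure, put $A_k=\{x\in D_k:f_k(x)\subset Y\}$, so that $A\cap D_k=A_k$ mod $0$. In a $C_k$-matching of segments of lengths $n$ and $m$, exactly $m$ points of the first segment are matched. They include all its points in $A_k$ and none of its points in $D_k\setminus A_k$. Let $n\to\infty$ with $m/n\to\alpha$. Unique ergodicity gives
\[
\mu(A_k)\le\alpha\le\mu(A_k)+1-\mu(D_k).
\]
Hence $\mu(A)=\alpha$. By \eqref{coh}, $\phi T_A=S\phi$ almost everywhere on $A$. The image of $\mu_A$ is thus $S$-invariant, so it equals $\nu$. This proves the first assertion.

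If $T$ is alignable, then between consecutive steps we also apply Lemma~\ref{step} with the roles of $X$ and $Y$ interchanged. We thereby arrange that the fibre of $C$ over every $y$ in a Borel set $Y_0$ of full measure has at most one point. Then $\phi$ is one-to-one on $\phi^{-1}(Y_0)$. Its inverse is continuous, again because $C$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Part (i) has just been proved.

(ii) By Lemma~\ref{basic}, every system induced from the odometer on a virtually clopen set is alignable. This gives necessity. Conversely, let $T_A$ be alignable. By (i), for every $0<\beta<\mu(A)$ there is a virtually clopen $A'\subset A$ with $\mu(A')=\beta$ such that $T_{A'}$ is almost continuously conjugate to the binary odometer. For two such systems we can use the same $\beta$, which gives even equivalence.

(iii) In both cases the return time to any virtually clopen set of positive measure is essentially bounded. Apply (ii) and Lemma~\ref{basic}(ii).
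\end{proof}

\section{Finite rank, distal and horocycle systems}

We turn to Theorem~\ref{B}. For words $u,u'$ of length $n$, let $d(u,u')$ be $n$ minus the length of their longest common subsequence. We use the following results of the measurable theory.
\begin{enumerate}
\item[$(\bullet)$] An ergodic transformation is standard if and only if, for every finite measurable partition, every $\epsilon>0$ and all large $n$, there is a set of names of length $n$ with measure greater than $1-\epsilon$ and $d$-diameter at most $\epsilon n$. It suffices to check a refining sequence of partitions which generates the $\sigma$-algebra \cite{Ka}, \cite{ORW}.
\item[$(\bullet)$] Ergodic rotations, finite rank transformations and ergodic isometric extensions of standard transformations are standard \cite{Ka}, \cite{ORW}. So are ergodic interval exchanges \cite{KaS} and the return maps to cross-sections of horocycle flows on compact quotients \cite{Ra}.
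\end{enumerate}
In particular, alignable systems are standard.

Standardness allows us to align any bounded number of names. The first step in the proof below is a symbolic form of a result of F.~Garc\'ia-Ramos and D.~Kwietniak \cite{GK}.

\begin{lemma}\label{merge}
Let $T$ be uniform and standard, and let $P$ be a partition. Then
\[
s(U\cup U')\le3s(U)+3s(U')+o(n)
\]
uniformly in $U,U'\subset L_n(P)$. Consequently, for fixed $N$, any $N$ words of $L_n(P)$ fit a common pattern with $o(n)$ stars, uniformly in the choice of the words.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$ and take $G\subset L_m(P)$ with measure greater than $1-\epsilon$ and diameter at most $\epsilon m$. Let $n$ be large. By uniformity, at all but $2\epsilon n$ places of any $u\in L_n(P)$ there begins a subword belonging to $G$. Reading from left to right, we divide $u$ into words of $G$ and at most $2\epsilon n$ single letters. Comparing the $i$-th such word of $u$ with the $i$-th such word of $u'$ gives $d(u,u')\le3\epsilon n$. So the $d$-diameter of $L_n(P)$ is $o(n)$.

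We may assume that $U$ and $U'$ are non-empty. Let $W,W'$ be optimal for them, with $s,s'$ stars, and pick $u\in U$, $u'\in U'$. In a longest common subsequence of $u$ and $u'$, keep only the terms which come from letters of both patterns. This gives a common subsequence of $W$ and $W'$ without stars, of length $l\ge n-d(u,u')-s-s'$.

In each gap of this subsequence, including the two ends, insert one star for each remaining symbol of $W$ or $W'$ in that gap. All words of $U\cup U'$ fit the resulting pattern. Since $|W|\le n+s$ and $|W'|\le n+s'$, its number of stars is
\[
|W|+|W'|-2l\le2d(u,u')+3s+3s'.
\]
The last assertion follows by induction on $N$.
\end{proof}

\begin{proposition}\label{rank}
Let $T$ be uniform and standard, and let $P$ be a partition. Suppose there is $r$ such that, for every $k$, there are $r$ words of length at least $k$ whose concatenations contain all words of $L(P)$ as subwords. Then $s(T,P)=0$.
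\end{proposition}

\begin{proof}
Denote the words by $w_1,\dots,w_r$ and their lengths by $h_1\le\dots\le h_r$. All objects in this proof depend on $k$, and $k\to\infty$. Let $U\subset L(P)$ be closed under taking subwords, and let $h\to\infty$. Call $U$ \emph{thin at scale $h$} if
\[
\max_{n\le h}s(U\cap L_n(P))=o(h).
\]
We need four observations. In the last two, $0<\epsilon<1$ is arbitrary and $l=\lceil\epsilon h\rceil$.

(a) A set which is thin at scale $h$ is thin at every scale $h'\ge h$. Indeed, cut its words into at most $\lceil h'/h\rceil$ pieces of length at most $h$.

(b) The union of two sets which are thin at scale $h$ is thin at scale $h$, by Lemma~\ref{merge}.

(c) The words of $L(P)$ which are subwords of one word $w$ of length $h$ form a thin set at scale $h$. To see this, let $l<n\le h$. A subword of length $n$ which starts in $[tl,(t+1)l)$ consists of the core $w[(t+1)l,tl+n)$ and at most $l$ letters on either side. There are at most $1/\epsilon+1$ cores, all of length $n-l$. By Lemma~\ref{merge} they fit one pattern $W$ with $o(h)$ stars. The subwords then fit $*^lW*^l$. Shorter subwords fit $*^l$.

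(d) If $U$ is thin at scale $h$, then so is $\{uu':u,u'\in U\}\cap L(P)$. To see this, let $W$ be optimal for $U\cap L_l(P)$. Cut a word $uu'$ of length $n$, where $2l\le n\le h$, at the multiples of $l$ counted from the junction of $u$ and $u'$. Every complete block belongs to $U$. So the word fits $*^lW^{\lfloor n/l\rfloor-1}*^{2l}$, which has $3l+o(h)$ stars. Shorter words fit $*^{2l}$.

Let $U_j$ consist of the words of $L(P)$ which occur in concatenations of $w_1,\dots,w_j$, and let $U_0$ contain only the empty word. We show by induction that $U_j$ is thin at scale $h_j$. Let $U$ be the union of $U_{j-1}$ with the set of subwords of $w_j$ lying in $L(P)$. By (a), (b) and (c), $U$ is thin at scale $h_j$. A word of $U_j$ of length at most $h_j$ is a product of at most three words of $U$. Two applications of (d) complete the step.

Since $U_r=L(P)$, we obtain $s(L_{h_r}(P))=o(h_r)$.
\end{proof}

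\begin{proposition}\label{isom}
Let $\pi:(X,T)\to(Y,S)$ be an isometric extension of strictly ergodic homeomorphisms of compact metric spaces, with $X$ infinite. If $S$ is alignable or $Y$ is finite, then $T$ is alignable.
\end{proposition}

\begin{proof}
The system $T$ is uniform and standard. Beyond this we use only that $T$ is equicontinuous along the fibres of $\pi$. If $Y$ is finite, then $T$ is equicontinuous, and we replace $Y$ by a point.

Let $P$ be a partition whose atoms have null boundaries, and let $\epsilon>0$. Take $\delta>0$ and a partition $\widehat P$ into sets of diameter less than $\delta$. For $\hat p\in\widehat P$, put $\theta(\hat p)=p$ if the $\delta$-neighbourhood of $\hat p$ lies in $p\in P$, and $\theta(\hat p)=*$ otherwise. We choose $\delta$ so small that the atoms with $\theta(\hat p)=*$ have total measure less than $\epsilon$. Extend $\theta$ to patterns by $\theta(*)=*$.

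Choose $\delta'>0$ so that the orbits of two points in one fibre at distance at most $\delta'$ always stay at distance less than $\delta$. Cover $X$ by $N$ Borel sets $X_1,\dots,X_N$ of diameter at most $\delta'$. By Lemma~\ref{merge} and uniformity, there is $R\ge1/\epsilon$ such that any $N$ words of $L_R(\widehat P)$ fit a pattern $W$ with $|\theta(W)|_*\le3\epsilon R$.

By compactness, for a sufficiently fine partition $Q$ of $Y$ we have
\[
\operatorname{dist}(T^ix,T^ix')<\delta
\quad\text{for }0\le i<R,\ \ x,x'\in X_j\cap\pi^{-1}q,\ \ q\in Q,\ \ j\le N.
\]
Fix $q$. In each set $X_j\cap\pi^{-1}q$ of positive measure choose a point whose $\widehat P$-name belongs to $L_R(\widehat P)$. Let $W_q$ be a pattern as above for these names. Then the $P$-name of length $R$ of almost every point of $\pi^{-1}q$ fits $\theta(W_q)$.

If $Y$ is a point, this gives $s(T,P)\le3\epsilon$. Otherwise, by Lemma~\ref{uniform}(ii) and the remark at the end of Section~1, there is a virtually clopen $F\subset Y$ with return times in $\{R,R+1\}$. The system $S_F$ is alignable. Apply Lemma~\ref{subst} to $A=\pi^{-1}F$, the restriction of $\pi^{-1}Q$ to $A$, and the patterns $\theta(W_q)*$. We get
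\[
s(T,P)\le2(3\epsilon R+1)/R\le8\epsilon.
\]
Lemma~\ref{basic}(i) finishes the proof.
\end{proof}

In the next proof we use the shadowing of nearby horocycles which underlies \cite{Ra}.

\begin{proposition}\label{horo}
Let $\Gamma$ be a cocompact lattice in $SL_2(\mathbb R)$ and let $u_t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. Then the map $Tx=xu_1$ on $X=\Gamma\backslash SL_2(\mathbb R)$ is alignable.
\end{proposition}

\begin{proof}
The flow is strictly ergodic \cite{Fu3} and mixing, so $T$ is strictly ergodic. Let $B$ be the group of matrices $b(a,c)=\left(\begin{smallmatrix}a&0\\c&1/a\end{smallmatrix}\right)$ with $a>0$. Fix $x_0\in X$. Take open discs $\Omega,\Omega'$ about the identity of $B$, with $\overline\Omega\subset\Omega'$, so small that $(b,t)\mapsto x_0bu_t$ is one-to-one on $\overline{\Omega'}\times[0,1]$.

The sets $\Sigma=x_0\Omega$ and $\Sigma'=x_0\Omega'$ are cross-sections whose return times lie in some interval $[1,r]$. After we remove the orbits of their boundaries, the return maps $S$ and $S'$, with the normalized transverse measures, are standard systems. Let $\tau$ be the return time to $\Sigma$. The box $A=\{zu_t:z\in\Sigma,\ 0\le t<1\}$ has null boundary, and
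\begin{equation}\tag{3-1}\label{skew}
T_A(z,t)=(Sz,\ t-\tau(z)\bmod1).
\end{equation}
Thus $S$ is an almost continuous factor of $T_A$, and so it is uniform. The same holds for $S'$.

We prove that $S$ is alignable. Let $P$ be a partition of $\Sigma$ whose atoms have null boundaries, and let $\epsilon>0$. For small $0<\delta<\epsilon$ put
\[
O=\{b(a,c):|a-1|\le2\delta,\ |c|\le\delta\}.
\]
We may assume that $\Sigma O^{-1}\subset\Sigma'$. Take a partition $\widehat P$ of $\Sigma'$. Let $\theta(\hat p)$ be the letter $p$ if $\hat pO\subset p\in P$, the empty word if $\hat pO\cap\Sigma=\emptyset$, and a star otherwise. Put $\theta(*)=*$. We choose $\delta$ so small and $\widehat P$ so fine that the atoms which receive a star have total measure less than $\epsilon$.

Let $R=rn$ and $y=xb(a,c)$, where $|a-1|<\delta$ and $|c|<\delta/R$. Matrix multiplication gives
\[
yu_{\psi(t)}=xu_t\,b(a-ct,c)\in xu_tO\quad(0\le t\le R),
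\qquad \psi(t)=\frac{t}{a(a-ct)}.
\]
The function $\psi$ is increasing, and $yu_{\psi(t)}\in\Sigma$ implies $xu_t\in\Sigma'$. Let $v$ be the $\widehat P$-word read at the first $n$ visits of $x$ to $\Sigma'$. It follows that the sequence of $P$-letters read at the visits of $y$ to $\Sigma$ begins with a word fitting $\theta(v)$.

Now consider the open sets
\[
U_R=\{b(a,c)u_{-s}:|a-1|<\delta,\ |c|<\delta/R,\ 0<s<\delta R\}.
\]
We have $U_R=gU_1g^{-1}$ for $g=\operatorname{diag}(R^{1/2},R^{-1/2})$. By compactness $X=\bigcup_{i\le N}z_iU_1$ for some points $z_i$, and this remains true if they are moved slightly. Hence $X=\bigcup_{i\le N}x_iU_R$ with $x_i=z_ig^{-1}$, where $N$ does not depend on $n$. Moving the $z_i$, we may assume that the $N$ words $v$ belonging to the points $x_i$ lie in $L_n(\widehat P)$. By Lemma~\ref{merge} they fit one pattern $W$ with $o(n)$ stars.

Every point of $\Sigma$ flows in time less than $\delta R$ to a point $x_ib(a,c)$ as above. So its $P$-name begins with a word fitting $V=*^{\lceil\delta rn\rceil}\theta(W)$. Let $\lambda$ be the measure of $\Sigma$ in $\Sigma'$. For large $n$, uniformity of $S'$ gives
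\[
|V|\ge\lambda n/2,\qquad |V|_*\le(r+3)\epsilon n.
\]
By \eqref{prefix}, $s(S,P)\le4(r+3)\epsilon/\lambda$. Hence $S$ is alignable.

By Lemma~\ref{uniform}(ii), $S$ has a strictly ergodic Cantor model on which $\tau\bmod1$ is continuous. Over this model, \eqref{skew} is a continuous circle extension which is ergodic for the product measure. It is therefore strictly ergodic \cite{Fu1}. By Proposition~\ref{isom}, $T_A$ is alignable. By Lemma~\ref{basic}(ii), so is $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
(i) A minimal Cantor system of finite topological rank has a refining sequence of clopen Kakutani--Rokhlin partitions which generates the topology, has a bounded number of towers, and has heights tending to infinity. It is thus of finite rank, and so standard. For a clopen partition $P$, the names of the towers satisfy the hypothesis of Proposition~\ref{rank}.

An interval exchange is a system once the orbits of its discontinuities are removed. Doubling these orbits instead gives an almost continuously conjugate Cantor system \cite{Ke}, so a strictly ergodic interval exchange is uniform. Let $P$ be a partition into intervals. For any subinterval $I$, the number of $P$-names up to the first return to $I$ is bounded in terms of $|P|$ and the number of exchanged intervals. Their lengths tend to infinity as $I$ shrinks to a typical point. So Proposition~\ref{rank} applies again. In both cases we conclude by Lemma~\ref{basic}(i).

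(ii) A uniquely ergodic distal system is minimal. By Furstenberg's structure theorem \cite{Fu2}, it is obtained from a point by a countable transfinite sequence of isometric extensions and inverse limits. All stages are strictly ergodic. We claim that each stage is finite or alignable. At successor stages this is Proposition~\ref{isom}. At a limit stage, one can form a generating sequence from partitions lifted from earlier stages. These satisfy $s(T,P)=0$ (for finite stages see the proof of Lemma~\ref{basic}(iii)), and Lemma~\ref{basic}(i) applies.

Part (iii) is Proposition~\ref{horo}.

Finally, a minimal compact system which is equivalent to the odometer is alignable by Theorem~\ref{A}(iii), and hence uniform. Its measure has full support, so the ergodic averages of continuous functions converge uniformly to their integrals. It is therefore uniquely ergodic.
\end{proof}

\section{Models of the odometer which are not alignable}

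It remains to prove Theorem~\ref{C}. We construct sets of binary words of small Hamming diameter which have no long common subsequence. To carry the induction we need a probabilistic form of the second property.

Write $w\preceq u$ if $w$ is a subsequence of $u$. A probability $\nu$ on $\{0,1\}^n$ is \emph{$(c,\gamma)$-resistant} if
\[
\nu\{u:w\preceq u\}\le\gamma\quad\text{for every word $w$ with }|w|\ge cn.
\]
For $\cW\subset\{0,1\}^n$, let $\cW^L$ be the set of concatenations of $L$ words of $\cW$. We call $\cW$ \emph{$c$-rich} if there is $\beta>0$ such that every $\cW^L$ carries a $(c,e^{-\beta L})$-resistant probability.

When a word is embedded greedily in a sequence of fair bits, each bit is used with probability $1/2$ until the word is exhausted. By Hoeffding's inequality, $\{0,1\}$ is $2/3$-rich.

\begin{lemma}\label{amplify}
If $\cW\subset\{0,1\}^n$ carries a $(c,\delta/2)$-resistant probability, then $\cW$ is $(c+\delta)$-rich.
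\end{lemma}

\begin{proof}
Draw $u_1,\dots,u_L$ independently from this probability and embed $w$ greedily in $u_1\cdots u_L$. Given the earlier blocks, $u_i$ absorbs at least $cn$ letters with probability at most $\delta/2$. If $|w|\ge(c+\delta)nL$ and the embedding succeeds, at least $\delta L$ blocks must do so. By comparison with the binomial distribution, this has probability at most $e^{-\delta^2L/2}$.
\end{proof}

The next lemma is the main point of the construction. It shows that an arbitrarily small amount of randomness is enough to keep resistance.

\begin{lemma}\label{barrier}
Given an integer $K\ge2$ and $0<\delta<1$, there is a sequence $\gamma_M\to0$ with the following property. Let $m\le l\le2m$. Let $v_{i,a}$, $1\le i\le M$, $1\le a\le K$, be words of length $l$ such that each word of length $m$ is a subsequence of $v_{i,a}$ for fewer than $K$ pairs $(i,a)$. Let $a_1,\dots,a_M$ be independent, each taking every value in $\{1,\dots,K\}$ with probability at least $\delta/K$. Then
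\[
\mathbb P(w\preceq v_{1,a_1}\cdots v_{M,a_M})\le\gamma_M
\quad\text{whenever }|w|\ge(M+2\lceil\delta M\rceil)m.
\]
\end{lemma}

\begin{proof}
Put $D=\lceil\delta M\rceil$, $J=M+2D$ and $H=3K/\delta$. We may assume that $w=w_1\cdots w_J$ with $|w_j|=m$. Call a pair $(i,j)$ \emph{open} if $w_j\preceq v_{i,a}$ for some $a$. There are at most $KJ\le3KM\le HD$ open pairs. Call $i$ \emph{heavy} if $(i,j)$ is open for more than $H$ values of $j$, and \emph{light} otherwise. At most $D$ indices are heavy. None of this depends on the random variables.

For $0\le t<D$ and $1\le i\le M+1$ put
\[
j_t(i)=t+i+\#\{i'<i:\ i'\text{ is heavy}\}\le J.
\]
Say that $t$ is a \emph{barrier} if $w_{j_t(i)}\not\preceq v_{i,a_i}$ for every light $i$.

We claim that a barrier prevents the embedding. Let $g_i$ be the length of the longest prefix of $w$ which is a subsequence of the first $i$ blocks. We show by induction that $g_{i-1}\le(j_t(i)-1)m$. This is clear for $i=1$. If $i$ is light, the $i$-th block cannot absorb all of $w_{j_t(i)}$, so $g_i<j_t(i)m=(j_t(i+1)-1)m$. If $i$ is heavy, then $g_i\le g_{i-1}+2m$ and $j_t(i+1)=j_t(i)+2$. Hence $g_M\le(J-1)m<|w|$, as claimed.

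Let $I_t$ be the set of light $i$ for which $(i,j_t(i))$ is open. Whether $t$ is a barrier depends only on the $a_i$ with $i\in I_t$. For each such $i$, at least one of the $K$ words $v_{i,a}$ does not contain $w_{j_t(i)}$ as a subsequence. So $t$ is a barrier with probability at least $(\delta/K)^{|I_t|}$.

For fixed $i$ the numbers $j_t(i)$ are distinct. Therefore $\sum_t|I_t|\le HD$, and each $i$ lies in at most $H$ of the sets $I_t$. At least $D/2$ values of $t$ satisfy $|I_t|\le2H$, and each of these sets meets at most $2H^2$ others. We can thus select at least $D/(4H^2+2)$ values of $t$ whose sets $I_t$ are disjoint and have at most $2H$ elements. The corresponding events are independent. So we may take
\[
\gamma_M=\bigl(1-(\delta/K)^{2H}\bigr)^{D/(4H^2+2)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{next}
Let $\cW\subset\{0,1\}^n$ be $c$-rich, where $n$ is a power of $2$ and $1/2\le c<1$. Let $0<\delta<1$ and let $N\ge2$ be an integer. There are a power $n'>n$ of $2$ and a $(c+4\delta)$-rich set $\cW'\subset\cW^{n'/n}$ such that:
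\begin{enumerate}
\item[(i)] every word of $\cW'$ contains every word of $\cW^N$ as a subword starting at a multiple of $n$;
\item[(ii)] all words of $\cW'$ differ from one fixed word in at most $2\delta n'$ places.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta$ witness the richness of $\cW$, and choose $K\ge2$ with $\beta K>n\log2$. Choose $M$ so that $M+1$ is a power of $2$, $\delta M\ge4$ and $\gamma_M\le\delta/4$. Let $L\ge M$ be a large power of $2$, and put $l=nL$, $m=\lceil cl\rceil$, $n'=(M+1)l$.

Draw $MK$ words $v_{i,a}$ independently from the resistant probability on $\cW^L$. The probability that $K$ of them have a common subsequence of length $m$ is at most
\[
(MK)^K2^{nL}e^{-\beta LK}.
\]
For large $L$ this is less than $1$, so we can fix words $v_{i,a}$ satisfying the hypothesis of Lemma~\ref{barrier}. For large $L$ we can also fix $p\in\cW^L$ which begins with a list of all words of $\cW^N$.

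Let $\cW'$ consist of the words $p\,v_{1,a_1}\cdots v_{M,a_M}$ in which at most $2\delta M$ of the $a_i$ differ from $1$. Then (i) and (ii) hold.

Choose the $a_i$ independently, giving probability $\delta/K$ to each value other than $1$. By Markov's inequality, the restriction defining $\cW'$ holds with probability at least $1/2$. Condition on it. Since
\[
l+(M+2\lceil\delta M\rceil)m\le(c+2\delta)Ml+M+3l\le(c+3\delta)n',
\]
and $p$ absorbs at most $l$ letters, Lemma~\ref{barrier} shows that the resulting probability on $\cW'$ is $(c+3\delta,\delta/2)$-resistant. Now apply Lemma~\ref{amplify}.
\end{proof}

Theorem~\ref{C} follows from the next result by induction over the countable ordinals, starting with the odometer itself.

\begin{theorem}
Given countably many strictly ergodic Cantor systems of zero entropy, there is a strictly ergodic Cantor system which is measurably isomorphic to the binary odometer and is not almost continuously Kakutani equivalent to any of them.
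\end{theorem}

\begin{proof}
Consider the functions $n\mapsto\sum_{m\le Rn}|L_m(Q)|$, where $R\in\mathbb N$ and $Q$ is a clopen partition of one of the given systems. There are countably many of them. They grow subexponentially by the variational principle. So there is a function $g$ with $\log g(n)=o(n)$ which eventually dominates each of them.

Fix $\delta_k>0$ with $4\sum_{k\ge0}\delta_k\le1/12$. Starting from $\cW_0=\{0,1\}$, construct $\cW_{k+1}$ from $\cW_k\subset\{0,1\}^{n_k}$ by Lemma~\ref{next}, with parameters $\delta_k$ and $N_k$. Every $\cW_k$ is $3/4$-rich, with some constant $\beta_k$. We choose $N_k\ge2$ after $\cW_k$ is known, so large that
\begin{equation}\tag{4-1}\label{growth}
e^{\beta_kN_k}>g(n_kN_k).
\end{equation}

Let $\mathbb Z_2$ denote the $2$-adic integers. Let $X$ be the set of $(x,t)\in\{0,1\}^{\mathbb Z}\times\mathbb Z_2$ such that
\[
x_ix_{i+1}\cdots x_{i+n_k-1}\in\cW_k\quad\text{for all $k$ and all }i\equiv-t\pmod{n_k}.
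\]
Let $T$ act by the left shift on $x$ and by adding $1$ to $t$. The set $X$ is non-empty, compact and invariant. By Lemma~\ref{next}(i), every pair of words of $\cW_k$ occurs as a pair of consecutive $k$-blocks in every point. Hence $T$ is minimal, and $X$ is a Cantor set.

Let $f_k(t)$ be the letter in place $t\bmod n_{k+1}$ of the fixed word given by Lemma~\ref{next}(ii) for $\cW_{k+1}$. Every invariant probability gives the set $\{x_0\ne f_k(t)\}$ measure at most $2\delta_k$. By the Borel--Cantelli lemma it is carried by the set where $x_i=\lim_kf_k(t+i)$ for all $i$. It also projects to Haar measure on $\mathbb Z_2$. So $T$ is uniquely ergodic, and the projection to $\mathbb Z_2$ is a measurable isomorphism with the binary odometer.

Let $P$ be the partition according to $x_0$. Let $\Phi(n)$ be the least size of a set of words of length at least $3n/4$ such that every word of $L_n(P)$ has a subsequence in this set. By Lemma~\ref{next}(i) we have $\cW_k^{N_k}\subset L(P)$. Richness and \eqref{growth} therefore give
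\begin{equation}\tag{4-2}\label{lower}
\Phi(n_kN_k)\ge e^{\beta_kN_k}>g(n_kN_k)\quad\text{for all }k.
\end{equation}

Suppose now that $\phi$ is an almost continuous conjugacy of $T_A$ with $S_B$, where $(Y,\nu,S)$ is one of the given systems and $A,B$ are virtually clopen. Let $R$ be an essential bound for the return times to $A$ and to $B$. For $y\in B$, let $\omega(y)$ be the $P$-name of $\phi^{-1}y$ up to its first return to $A$. For $y\notin B$, let $\omega(y)$ be the empty word.

The function $\omega$ is virtually continuous and takes finitely many values. So there is a clopen partition $Q$ of $Y$ such that $\omega$ is almost everywhere constant on each atom, apart from exceptional atoms of total measure less than $1/(10R^2)$. Let $\theta(q)$ be this constant, and let it be the empty word if $q$ is exceptional.

Let $n$ be large and $u\in L_n(P)$. Take a typical point with name $u$. The part of $u$ between its first and last visits to $A$ has length at least $n-2R$. It has the form
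\[
\omega(y)\omega(Sy)\cdots\omega(S^{m-1}y),\qquad m\le Rn.
\]
By unique ergodicity of $S$, at most $n/(5R)$ of the points $S^iy$, $0\le i<Rn$, lie in exceptional atoms. Applying $\theta$ to the $Q$-name of length $m$ of $y$ thus gives a subsequence of $u$ of length at least $n-2R-n/5\ge3n/4$. Consequently
\[
\Phi(n)\le\sum_{m\le Rn}|L_m(Q)|\le g(n)
\]
for all large $n$. This contradicts \eqref{lower}.
\end{proof}

\end{document}
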